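\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{\bf The free boundary problem in compressible elastodynamics as a singular limit of the traction-free problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

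\begin{abstract}
The free boundary problem in compressible neo-Hookean elastodynamics is often posed with zero pressure and a deformation gradient $F$ tangent to the boundary. These conditions force $\det F=0$ on the boundary, which is impossible for an elastic body. We derive this problem from the traction-free problem with $\det F>0$. Suppose that a smooth solution satisfies the Rayleigh--Taylor sign condition and an explicit inequality of Biot type at those boundary points where the columns of $F$ are collinear. We prove that it is a limit of traction-free motions on its whole time interval, and we find the boundary layer and the optimal rate of convergence. In particular, a compressible liquid with a free surface is the limit of neo-Hookean solids with vanishing shear modulus, as long as the sign condition holds and the principal stretches of the surface satisfy $\lambda_{\min}^2\lambda_{\max}>0.2956\ldots$ This threshold is sharp. Beyond it, for every small shear modulus, the linearization about any smooth approximating motion whose surface converges in $C^1$ is ill-posed with any loss of derivatives.
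\end{abstract}

\section{Introduction}

A compressible isentropic elastic medium with neo-Hookean stress obeys the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho v)=0,\\[2pt]
\partial_t(\rho v)+\dv(\rho v\otimes v)+\nabla p=\dv(\rho FF^\top),\\[2pt]
\partial_tF+(v\cdot\nabla)F=\nabla v\,F
\end{array}\right.
\end{equation}
for the density $\rho$, the velocity $v$ and the deformation gradient $F$. The pressure $p(\rho)$ is smooth, $p'>0$, and $p$ vanishes at a positive density, which we take to be $1$.

Let the medium be bounded by a free surface that moves with the particles and has unit normal $n$. If no force acts on this surface, the balance of momentum gives
\begin{equation}\label{trac}
\rho FF^\top n=p\,n .
\end{equation}
For an elastic body $\det F>0$, and then $p=\rho|F^\top n|^2>0$ on the surface. We call this the \emph{traction-free problem}. Condition \eqref{trac} is also satisfied if
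\begin{equation}\label{deg}
p=0,\qquad F^\top n=0 .
\end{equation}
We call \eqref{sys}, \eqref{deg} the \emph{degenerate problem}.

Trakhinin \cite{T} proved that the degenerate problem, with the constraints $\dv(\rho F_j)=0$ on the columns of $F$, is locally well-posed if the Rayleigh--Taylor sign condition $\partial p/\partial n<0$ holds ($n$ pointing outward) or if two columns are non-collinear on the boundary. He also showed ill-posedness for frozen coefficients when both conditions fail. Zhang \cite{Z} removed the loss of derivatives under the sign condition and proved the incompressible limit. The incompressible problem was studied in \cite{HW,LWZ1}, and in \cite{GW,LWZ2} with the sign condition required only at collinear points. For $F=0$ the degenerate problem is the free boundary problem for a compressible liquid, see Lindblad \cite{L1,L2} and, for the recent theory, Luo and Zhang \cite{LZ}.

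Conditions \eqref{deg} are those of elastic vortex sheets \cite{CHW}. As is pointed out in \cite{Z}, they imply $\det F=0$ on the boundary. Hence a solution of the degenerate problem is not the motion of an elastic body, and one would like to know whether it approximates one. The traction-free problem has its own local theory \cite{SN,K} (see also \cite{GL} for the incompressible case with surface tension). Its estimates, however, degenerate as $F^\top n\to0$, and in the limit three boundary conditions collapse to one. We know of no earlier result connecting the two problems, even for $F\to0$. The closest results concern viscous regularizations: the inviscid limit for free surfaces \cite{MR,MWX} and viscoelastic layers at a wall with degenerate $F$ \cite{LWXZ}.

We prove that the degenerate problem is a limit of traction-free problems, and we determine when the limit is stable. Under the non-collinearity condition nothing further is needed. At collinear points the sign condition is \emph{not} sufficient, and a second condition appears which is invisible in the limit equations. For a solid whose shear modulus tends to zero it reads
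\begin{equation}\label{biot0}
\lambda_{\min}^2\lambda_{\max}>r_*,\qquad r_*^3+r_*^2+3r_*-1=0,\qquad r_*=0.2956\ldots,
\end{equation}
where $\lambda_{\min},\lambda_{\max}$ are the principal stretches of the free surface of the limiting \emph{liquid}. This is Biot's criterion \cite{B} for the static surface stability of rubber. Under these conditions the convergence holds on the whole time interval of the limit solution, with no smallness assumption. If the second condition is reversed at one point, the approximating problems are linearly ill-posed, with variable coefficients and with any loss of derivatives.

The general plan, an expansion to high order followed by a stability estimate, is classical for viscous layers \cite{GG}. The difficulty here is that there is no dissipation, the limit problem is only weakly stable, and the gradient of the motion changes by $O(1)$ across the layer. We prove that, after a change of unknown of the kind used in \cite{L1}, the second variation of the energy is uniformly coercive and all its time derivatives are uniformly bounded in the same norm. Uniform estimates of time derivatives follow. Spatial derivatives are then recovered by elliptic estimates, whose polynomial losses are absorbed by the accuracy of the expansion. A similar use of Koch's theorem \cite{K} is made for thin plates in \cite{AMM}.

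Section \ref{s2} reduces both problems to one family in a fixed domain, and Section \ref{s3} describes its linearization. The main results are stated in Section \ref{s4}. Section \ref{s5} contains the linear theory, Section \ref{s6} the approximate solution, and Section \ref{s7} the proof of convergence. Ill-posedness is proved in Section \ref{s8}, and Section \ref{s9} lists open problems.

\section{Reduced problem in a fixed domain}\label{s2}

We use Lagrangian mass coordinates $y=(y_1,y')$ in the periodic slab $\Omega=(0,1)\times\mathbb T^2$. Both faces of $\Gamma=\partial\Omega$ are free. Constructions near $\Gamma$ are written for the face $y_1=0$ and are repeated at the other face by reflection. Repeated indices are summed, and the indices $b,c$ take the values $2,3$. For a motion $x=\eta(t,y)$, with $\eta-y$ periodic in $y'$, put
\[
P=\nabla\eta,\qquad J=\det P>0,\qquad N=(\cof P)e_1=\partial_2\eta\times\partial_3\eta .
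\]
Then $\rho=1/J$, $v=\partial_t\eta$ and $F=PF_*(y)$ with a time-independent matrix $F_*$. We write $p=\mathsf p(J)$ and $K=-\mathsf p'(J)>0$, so that $\mathsf p(1)=0$. The inverse function of $\mathsf p$ is denoted by $\mathsf v$.

Only $F_*F_*^\top$ enters the equations. We take
\begin{equation}\label{G}
F_*F_*^\top=G_\e=G_0+\e^2G,\qquad G_0=\sum_{j=1}^3X_j\otimes X_j,\qquad 0\le\e\le1 .
\end{equation}
Here $X_j$ are smooth divergence-free vector fields tangent to $\Gamma$, also viewed as derivations. The matrix $G(y)$ is smooth, symmetric and nonnegative, and $G_0+G>0$ in $\overline\Omega$. Thus $G_\e\ge c\e^2I$, while $G_0e_1=0$ and $G^{11}>0$ on $\Gamma$. Throughout, $c$ and $C$ are positive constants independent of $\e$.

Problem \eqref{sys}, \eqref{trac} becomes
\begin{equation}\label{P}
\partial_t^2\eta=\dv S_\e\ \text{ in }\Omega,\qquad S_\e e_1=0\ \text{ on }\Gamma,\qquad S_\e(y,P)=PG_\e-\mathsf p(J)\cof P .
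\end{equation}
The stress $S_\e$ is the $P$-derivative of a stored energy. With $\Box=\partial_t^2-\sum_jX_j^2$ and Piola's identity, \eqref{P} reads
\begin{equation}\label{P'}
\Box\eta-\e^2\dv(PG)+(\cof P)\nabla p=0\ \text{ in }\Omega,\qquad \e^2PGe_1=pN\ \text{ on }\Gamma .
\end{equation}
For $\e>0$ this is the traction-free problem. For $\e=0$ it is the degenerate problem of \cite{T}, with $F_j=X_j\eta$. Two examples should be kept in mind.

\smallskip
\noindent\emph{Example A.} $X_j=0$ and $G=I$. This is a homogeneous isotropic solid with shear modulus $\e^2$, and the limit is a liquid.

\smallskip
\noindent\emph{Example B.} $X_1=0$, $X_2=\partial_2$, $X_3=\partial_3$ and $G=e_1\otimes e_1$. Then $F=(\e\partial_1\eta,\partial_2\eta,\partial_3\eta)$ is the deformation gradient relative to the coordinates $(y_1/\e,y')$. The limit satisfies the non-collinearity condition.

\smallskip
The boundary condition determines the stretches at the surface through its metric $g_{bc}=Pe_b\cdot Pe_c$. Let $g^{bc}$ be the inverse metric. For a symmetric matrix $\Theta$ with $\Theta^{11}>0$ and $\zeta\in\mathbb R^2\setminus\{0\}$, set
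\begin{equation}\label{b}
\mathfrak b(\Theta,g,\zeta)=\frac{\det g\,\big(\Theta^{bc}-\Theta^{1b}\Theta^{1c}/\Theta^{11}\big)\zeta_b\zeta_c}{\Theta^{11}\,g^{bc}\zeta_b\zeta_c}.
\end{equation}

\begin{proposition}\label{pb}
Let $\Theta>0$, $P\Theta e_1=pN$ and $B=P\Theta P^\top$. Then $BN=\sigma N$ with $\sigma=pJ=J^2\Theta^{11}/|N|^2$. If $k\ne0$, $k\perp N$ and $\zeta_b=k\cdot Pe_b$, then
\[
\frac{k\cdot Bk}{\sigma|k|^2}=J^{-2}\,\mathfrak b(\Theta,g,\zeta).
\]
\end{proposition}

\begin{proof}
Since $P^\top N=Je_1$, we have $BN=JpN$ and $N\cdot BN=J^2\Theta^{11}$. The vector $z=P^\top k$ satisfies $z_b=\zeta_b$ and $Jz\cdot\Theta e_1=k\cdot BN=0$. Hence $z_1=-\Theta^{1b}\zeta_b/\Theta^{11}$. Insert this in $k\cdot Bk=z\cdot\Theta z$ and use $|k|^2=g^{bc}\zeta_b\zeta_c$ and $|N|^2=\det g$.
\end{proof}

\section{Linearized problem}\label{s3}

\subsection{The basic state}

Fix a smooth solution $\eta^0$ of \eqref{P} with $\e=0$ on a time interval $I=[t_0,T]$. A superscript $0$ marks the associated quantities. On $\Gamma$ we have $p^0=0$ and $J^0=1$. Let $a$ be the inward derivative of $p^0$ on $\Gamma$, so that $a=\partial_1p^0$ at $y_1=0$. Our two stability conditions, on $I\times\Gamma$, are
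\begin{align}
&a>0&&\text{wherever $X_1,X_2,X_3$ are collinear},\tag{S}\label{S}\\
&\mathfrak b(G,g^0,\zeta)>r_*^2&&\text{whenever $\zeta\neq0$ and $X_j^b\zeta_b=0$ for all $j$}.\tag{B}\label{B}
\end{align}
Both are void where two of the fields are non-collinear.

Let $\cI$ be the class of smooth functions of $(t,y,\e)\in I\times\overline\Omega\times[0,\e_0]$. Let $\cL$ be the class of \emph{layers} $u(t,y',Y,\e)$, $Y=y_1/\e$, where $u$ is smooth for $Y\ge0$, $0\le\e\le\e_0$ and vanishes for large $Y$. Layers at the other face are included, and $\e_0$ is decreased when necessary. Put $\cT=\cI+\cL$.

Substituting $y_1=\e Y$ in functions of $\cI$, one checks the following. The class $\cT$ is an algebra of uniformly bounded functions, stable under composition with smooth functions, and $\cL$ is an ideal in it. Both are stable under $\partial_t,\partial_b,\e\partial_1$ and $X_j$. Moreover,
\begin{equation}\label{van}
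u\cL\subset\e\cL\qquad\text{if }u\in\cI\text{ and }u|_\Gamma=0 .
\end{equation}
On $\cL$ the field $X_j$ acts, modulo $\e\cL$, as
\[
\widehat X_j=X_j^b(0,y')\partial_b+\partial_1X_j^1(0,y')\,Y\partial_Y .
\]

We call a pair $(\eta,p)$ \emph{admissible} if
\begin{equation}\label{adm}
\eta\in\eta^0+\e^2\cI+\e\cL,\qquad p=p^0+\e^2\pi,\quad\pi\in\cT .
\end{equation}
Only the column $\partial_1\eta$ of $P$ then has a layer of size $O(1)$. In the formula
\begin{equation}\label{cof}
(\cof P)\nabla p=\partial_1p\;\partial_2\eta\times\partial_3\eta+\partial_2p\;\partial_3\eta\times\partial_1\eta+\partial_3p\;\partial_1\eta\times\partial_2\eta
\end{equation}
this column is always multiplied by $\partial_bp$, and $\partial_bp\,\cL\subset\e\cL$ by \eqref{van}.

A \emph{basic state} is a family $\eta$ such that $(\eta,\mathsf p(J))$ is admissible and
\begin{equation}\label{bs}
PGe_1=\pi N+O(\e)\quad\text{on }I\times\Gamma .
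\end{equation}
For $\e=0$ the basic state is $\eta^0$.

\subsection{The linearized equations}

Let $\cA=\partial_PS_\e(y,P)$. The linearized interior and boundary operators are
\[
\mathbb L\xi=\partial_t^2\xi-\dv(\cA\nabla\xi),\qquad\mathbb B\xi=(\cA\nabla\xi)e_1 .
\]
With $\nabla_x\xi=\nabla\xi\,P^{-1}$ and $\mathfrak n(\xi,\phi)=\operatorname{tr}(\nabla_x\xi\,\nabla_x\phi)-\dv_x\xi\,\dv_x\phi$, we have
\begin{equation}\label{A}
\cA\nabla\xi:\nabla\phi=\nabla\xi\,G_\e:\nabla\phi+KJ^2\dv_x\xi\,\dv_x\phi+pJ\,\mathfrak n(\xi,\phi).
\end{equation}
For a basic state we change unknowns by
\begin{equation}\label{L}
\xi=L\chi,\qquad\phi=L\psi,\qquad L=J^{-1}P,\qquad L,L^{-1}\in\cT .
\end{equation}
Piola's identity gives $J\dv_x\xi=\dv\chi$, and $\chi^1=N\cdot\xi$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$, and define
\begin{gather*}
\cK(\chi,\psi)=\int_\Omega\cA\nabla\xi:\nabla\phi\,dy,\\
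\en\chi_\e^2=\|\chi\|^2+\sum_j\|X_j\chi\|^2+\|\dv\chi\|^2+\|\chi^1\|^2_{L^2(\Gamma)}+\e^2\|\nabla\chi\|^2 .
\end{gather*}

\begin{lemma}\label{lform}
For a basic state,
\begin{equation}\label{K}
\cK(\chi,\psi)=\sum_j(X_j\xi,X_j\phi)+\cB(\chi,\psi)+\e^2\int_\Omega\big(\nabla\xi\,G:\nabla\phi+\pi J\,\mathfrak n(\xi,\phi)\big),
\end{equation}
where, with $\beta=J^{-1}\nabla p^0$ and a symmetric matrix $H\in\cT$,
\begin{equation}\label{Bf}
\begin{split}
\cB(\chi,\psi)=\int_\Omega\big(K\dv\chi\dv\psi&+\beta\cdot\chi\dv\psi+\beta\cdot\psi\dv\chi+H\chi\cdot\psi\big)\\
&+\int_\Gamma J^{-1}a\,\chi^1\psi^1 .
\end{split}
\end{equation}
Consequently $|(\partial_t^i\cK)(\chi,\psi)|\le C_i\en\chi_\e\en\psi_\e$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Insert $p=p^0+\e^2\pi$ in \eqref{A}. We have $\mathfrak n=\dv_x\big((\xi\cdot\nabla_x)\phi-\xi\dv_x\phi\big)$, $J\,dy=dx$ and $p^0|_\Gamma=0$. Two integrations by parts give
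\[
\begin{split}
\int p^0\mathfrak n\,dx=\int\big(\xi\cdot\nabla_xp^0\dv_x\phi+\phi\cdot\nabla_xp^0\dv_x\xi&+\nabla_x^2p^0\,\xi\cdot\phi\big)dx\\
&-\int_{\Gamma}(\xi\cdot n)(\phi\cdot\nabla_xp^0)\,dS ,
\end{split}
\]
with $n$ outward. Since $\xi\cdot\nabla_xp^0=\beta\cdot\chi$ and $\xi\cdot n\,dS=-\chi^1dy'$ at $y_1=0$, this yields \eqref{K} with $H=JL^\top(\nabla_x^2p^0)L$.

Now $J=\mathsf v(p)\in J^0+\e^2\cT$. By \eqref{cof} and \eqref{van}, $\nabla_xp^0=J^{-1}(\cof P)\nabla p^0$ belongs to $\cI+\e\cL$. Hence $H\in\cT$. Finally $X_jL$ and $\e\nabla L$ belong to $\cT$. So $\cK$ is a bilinear form in the quantities that occur in $\en\cdot_\e$, with coefficients in $\cT$.
\end{proof}

The change \eqref{L} is essential for the last assertion. In the variable $\xi$, the time derivative of $(\dv_x\xi)^2$ contains all of $\nabla\xi$ without a factor $\e$.

\subsection{The frozen coefficients problem}

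Freeze \eqref{A} at a boundary point at which the boundary condition holds. In the variables $x=Py$, rotated so that $N$ points along $e_1$, Proposition \ref{pb} leads to a form of the type
\begin{equation}\label{fr}
\int_{x_1>0}\big(\nabla\xi\,B:\nabla\xi+\Lambda(\dv\xi)^2+\sigma\,\mathfrak n(\xi,\xi)\big)dx,\qquad Be_1=\sigma e_1,\quad\sigma>0 .
\end{equation}
Let $k\perp e_1$, $|k|=1$ and $r^2=k\cdot Bk/\sigma$. Consider the mode
\[
\xi=e^{ik\cdot x}\,(f_1e_1-if_2k+f_3\,e_1\times k),\qquad f_i=f_i(x_1).
\]
For it $\mathfrak n(\xi,\bar\xi)=-2\operatorname{Re}(f_1\bar f_2)'$, and the Hermitian form \eqref{fr} per unit area is
\begin{gather}
\sigma E_r(f_1,f_2)+\Lambda\int_0^\infty|f_1'+f_2|^2+\sigma\int_0^\infty\big(|f_3'|^2+r^2|f_3|^2\big),\label{mode}\\
E_r(f_1,f_2)=\int_0^\infty\big(|f_1'|^2+|f_2'|^2+r^2|f_1|^2+r^2|f_2|^2\big)+2\operatorname{Re}f_1(0)\overline{f_2(0)} .\nonumber
\end{gather}
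Expanding the square and integrating by parts, one verifies that
\begin{equation}\label{id}
\begin{split}
E_r(f,-f')={}&\int_0^\infty|f''+(1+r)f'+rf|^2\\
&+(1+r)|f'(0)|^2-2(1-r)\operatorname{Re}f(0)\overline{f'(0)}+r(1+r)|f(0)|^2 .
\end{split}
\end{equation}
The form in the last line has determinant $r^3+r^2+3r-1$. It is positive definite for $r>r_*$ and indefinite for $0<r<r_*$. This is Biot's number \cite{B}; for the general theory of such forms see \cite{SS}.

\section{Main results}\label{s4}

The first theorem says that the solutions of the degenerate problem are limits of motions of elastic bodies.

\begin{theorem}\label{t1}
Let $\eta^0$ be a smooth solution of the degenerate problem on $[-\tau,T]$, $\tau>0$, satisfying \eqref{S} and \eqref{B} on $[0,T]$. Then for all small $\e>0$ the traction-free problem \eqref{P} has a smooth solution $\eta^\e$ on $[0,T]$ such that $\varrho^\e=\eta^\e-\eta^0-\e U$ satisfies
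\begin{equation}\label{main}
|\varrho^\e|+|\partial_t\varrho^\e|+\e|\nabla\varrho^\e|+|p^\e-p^0|\le C\e^2\qquad\text{on }[0,T]\times\overline\Omega .
\end{equation}
The layer $U=U(t,y',Y)$ is tangent to the free surface and solves the linear problem \eqref{lay} below with $r_1=r_2=0$ and $r_3=-P^0Ge_1$.
\end{theorem}

The second theorem treats prescribed initial data.

\begin{theorem}\label{t2}
Let $\eta^0$ be a smooth solution of the degenerate problem on $[0,T]$ satisfying \eqref{S} and \eqref{B}. Consider initial data $(\eta,\partial_t\eta)|_{t=0}$ that are smooth in $(y,\e^2)$, equal those of $\eta^0$ for $\e=0$, and are compatible for $\e>0$ in the sense of Definition \ref{dc}. Then for all small $\e>0$ problem \eqref{P} with these data has a unique classical solution on $[0,T]$. This solution is smooth, and the conclusions of Theorem \ref{t1} hold for it.
\end{theorem}

The third theorem shows that the constant in \eqref{B} cannot be lowered.

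\begin{theorem}\label{t3}
Let $\eta^0$ be a smooth solution of the degenerate problem on $[0,T]$. Suppose that at a point $(t_*,y_*)\in[0,T)\times\Gamma$ there is $\zeta\ne0$ with $X_j^b\zeta_b=0$ for all $j$ and $\mathfrak b(G,g^0,\zeta)<r_*^2$. Let $\eta^\e$ be any smooth solutions of \eqref{P} on $[0,T]$ with $\partial_b\eta^\e\to\partial_b\eta^0$ at this point.

Then for every small $\e$ the linearization about $\eta^\e$ is ill-posed. Namely, for each $s\in\mathbb N$ there are times $t_\lambda\downarrow t_*$ and smooth functions $\xi_\lambda$, vanishing for $t\le t_*$, such that
\[
\|\mathbb L\xi_\lambda\|_{C^s([t_*,t_\lambda]\times\overline\Omega)}+\|\mathbb B\xi_\lambda\|_{C^s([t_*,t_\lambda]\times\Gamma)}\le1,\qquad\|\xi_\lambda(t_\lambda)\|\to\infty .
\]
\end{theorem}

\begin{remark}
Under the non-collinearity condition of \cite{T}, Theorems \ref{t1} and \ref{t2} hold for every $G$. In general \eqref{B} holds for $G=\operatorname{diag}(\gamma,1,1)$ with $\gamma>0$ small. So every smooth solution on $[-\tau,T]$ satisfying \eqref{S} is a limit of traction-free motions of some family of bodies. For a given family, \eqref{B} is a real restriction. In Example A the minimum of $\mathfrak b$ is $(\lambda_{\min}^2\lambda_{\max})^2$, and \eqref{B} is \eqref{biot0}. The Euler equations and the sign condition are invariant under volume-preserving relabelling of the particles, whereas \eqref{biot0} is not.
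\end{remark}

\begin{remark}
The vector $G^{11}\partial_YU|_{Y=0}$ is minus the tangential part of $P^0Ge_1$. Unless this vanishes identically, $\max|\eta^\e-\eta^0|$ is exactly of order $\e$, and $\nabla\eta^\e$ does not converge uniformly. This happens in Example B for the exact solutions $\eta^0=y+\varphi(y_2-t)e_1$ with nonconstant periodic $\varphi$.
\end{remark}

\begin{remark}
Write $U=u^b\partial_b\eta^0$ and $\Phi_\e(y)=(y_1,y'+\e u)$. The maps $\Phi_\e$ are uniformly bi-Lipschitz. By \eqref{main}, $\eta^\e-\eta^0\circ\Phi_\e$ is $O(\e^2)$ in $C^0$ and $O(\e)$ in $C^1$. Hence, if $\eta^0(t,\cdot)$ is an embedding, so is $\eta^\e(t,\cdot)$, and the two free surfaces are at distance $O(\e^2)$.
\end{remark}

\section{Well-posedness of the linearized problem}\label{s5}

\subsection{Main theorem for the linearized problem}

\begin{theorem}\label{tG}
Assume \eqref{S} and \eqref{B}. For every basic state and all small $\e>0$,
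\begin{equation}\label{Ga}
\cK(\chi,\chi)\ge c\en\chi_\e^2-C\|\chi\|^2,\qquad\chi\in H^1(\Omega),\quad t\in I .
\end{equation}
For $\e=0$ the same holds under \eqref{S} alone.
\end{theorem}

\begin{lemma}\label{lhalf}
Let $r_0>r_*$. There are $c,\Lambda_0>0$, depending only on $r_0$, with the following property. If $k\cdot Bk\ge r_0^2\sigma|k|^2$ for all $k\perp e_1$ and $\Lambda\ge\Lambda_0\sigma$, then the form \eqref{fr} is at least $c\sigma\int|\nabla\xi|^2$.
\end{lemma}

\begin{proof}
By Plancherel's theorem, scaling and \eqref{mode}, it suffices to prove
\[
E_{r_0}(f_1,f_2)+\Lambda_0\|d\|_{L^2}^2\ge c\|(f_1,f_2)\|_{H^1}^2,\qquad d=f_1'+f_2 .
\]
If $d=0$, then \eqref{id} shows that $E_{r_0}$ controls $|f_1(0)|^2+|f_2(0)|^2$. Hence it also controls the integral in its definition. In general put $h(x)=-\int_x^\infty e^{x-x'}d(x')\,dx'$. Then $h'-h=d$ and $\|h\|_{H^1}\le C\|d\|_{L^2}$. Apply the first case to $(f_1-h,f_2+h)$ and use Young's inequality.
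\end{proof}

\begin{proof}[Proof of Theorem \ref{tG}]
\emph{Step 1.} Let $\Sigma\subset\Gamma$ be the closed set where the $X_j$ are collinear. Near a point of $\Gamma\setminus\Sigma$, two of these fields and $\partial_1$ form a frame. So $\partial_b=c_b^jX_j+\gamma_b\partial_1$ there, with $\gamma_b|_\Gamma=0$. The function $\tilde\chi=\chi^1+\gamma_b\chi^b$ equals $\chi^1$ on $\Gamma$, and
\[
|\partial_1\tilde\chi|\le|\dv\chi|+C\sum_j|X_j\chi|+C|\chi| .
\]
Integrating $\partial_1(\vartheta^2\tilde\chi^2)$ with cut-off functions $\vartheta$, we bound $\int|\chi^1|^2$ over any compact part of $\Gamma\setminus\Sigma$ by $C\|\chi\|\,\en\chi_0$. By \eqref{S}, $a\ge c$ in a neighbourhood of $I\times\Sigma$. Therefore
\[
\int_\Gamma J^{-1}a|\chi^1|^2\ge c\|\chi^1\|^2_{L^2(\Gamma)}-C\|\chi\|\,\en\chi_0 .
\]
Put $D=\sum_j\|X_j\xi\|^2+\int K(\dv\chi)^2$. Since $\|X_j\xi\|\ge c\|X_j\chi\|-C\|\chi\|$, Young's inequality gives
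\begin{equation}\label{st1}
\sum_j\|X_j\xi\|^2+\cB(\chi,\chi)\ge\tfrac12D+c\en\chi_0^2-C\|\chi\|^2 .
\end{equation}
This proves the theorem for $\e=0$.

\emph{Step 2.} For constants $M_1,M_2\ge1$ let $\Theta=M_1G_0+G>0$ and
\[
Q(\xi)=\int_\Omega\big(\nabla\xi\,\Theta:\nabla\xi+M_2J^2(\dv_x\xi)^2+\pi J\,\mathfrak n(\xi,\xi)\big)dy .
\]
For fixed $M_1,M_2$ and small $\e$, the sum of $\frac12D$ and the last term of \eqref{K} is at least $\e^2Q(\xi)$. It remains to choose $M_1,M_2$ so that
\begin{equation}\label{Q}
Q(\xi)\ge c\|\nabla\xi\|^2-C\e^{-2}\|\xi\|^2 .
\end{equation}
Indeed, $\e\|\nabla\chi\|\le C\e\|\nabla\xi\|+C\|\xi\|$, so \eqref{st1} and \eqref{Q} imply \eqref{Ga}.

By \eqref{B} and compactness we can fix $M_1$ and $r_0>r_*$ with $\mathfrak b(\Theta,g^0,\zeta)\ge r_0^2$ on $I\times\Gamma$ for all $\zeta\neq0$. By \eqref{adm} and \eqref{bs}, the boundary values of $(P,\pi)$ differ by $O(\e)$ from limits $(P_*,\pi_*)$. These limits satisfy $P_*e_b=\partial_b\eta^0$, $\det P_*=1$ and $P_*\Theta e_1=\pi_*N^0$. By Proposition \ref{pb} and Lemma \ref{lhalf}, for large $M_2$ the form $Q$ frozen at $(P_*,\pi_*)$ is at least $c\|\nabla\xi\|^2$ on the half-space, uniformly on $I\times\Gamma$.

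The same lower bound holds for $Q$ frozen at any point and $\xi$ vanishing on $\Gamma$. In that case $\mathfrak n$ integrates to zero and $\Theta\ge cI$.

The coefficients of $Q$ are bounded and have Lipschitz constant $C/\e$. Take a partition $\sum\vartheta_i^2=1$ with bounded overlap, supports of diameter at most $\delta\e$, and $|\nabla\vartheta_i|\le C/(\delta\e)$. Freezing the coefficients gives
\[
Q(\vartheta_i\xi)\ge(c-C\delta-C\e)\|\nabla(\vartheta_i\xi)\|^2 .
\]
Fix $\delta$ small. The sum $\sum_iQ(\vartheta_i\xi)$ differs from $Q(\xi)$ by at most $C\e^{-1}\|\xi\|\|\nabla\xi\|+C\e^{-2}\|\xi\|^2$, and the same holds for $\sum_i\|\nabla(\vartheta_i\xi)\|^2$ and $\|\nabla\xi\|^2$. This proves \eqref{Q}.
\end{proof}

\subsection{The energy estimate}

A smooth function \emph{vanishes in the past} if it vanishes to infinite order at the left end of the time interval.

\begin{lemma}\label{lE}
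Let $\widetilde\cK(t)$ be a symmetric form that satisfies \eqref{Ga} for a norm $\en\cdot\ge\|\cdot\|$ and is bounded in this norm together with $\partial_t\widetilde\cK$. Let $L$, $L^{-1}$, $\partial_tL$ and $\partial_t^2L$ be bounded. Suppose that $\chi$ and the functional $\ell$ are smooth, vanish in the past, and satisfy
\[
\big(\partial_t^2(L\chi),L\psi\big)+\widetilde\cK(\chi,\psi)=(h,\psi)+\langle\ell,\psi\rangle\qquad\text{for all }\psi\in H^1 .
\]
Then, with $\en\cdot_*$ the dual norm and $C$ depending only on $|I|$ and these bounds,
\[
\|\partial_t\chi(t)\|^2+\en{\chi(t)}^2\le C\int_{t_0}^t\big(\|h\|^2+\en{\partial_t\ell}_*^2\big)dt' .
\]
\end{lemma}

\begin{proof}
Take $\psi=\partial_t\chi$ and integrate in time. Write $\int\langle\ell,\partial_t\chi\rangle=\langle\ell,\chi\rangle(t)-\int\langle\partial_t\ell,\chi\rangle$. Use $\en{\ell(t)}_*^2\le C\int\en{\partial_t\ell}_*^2$ and $\|\chi(t)\|^2\le C\int\|\partial_t\chi\|^2$, and apply Gronwall's lemma.
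\end{proof}

\subsection{The linearized degenerate problem}

In this subsection and the next, all coefficients are those of $\eta^0$.

\begin{proposition}\label{pout}
Assume \eqref{S}. For smooth $r_1,r_2$ vanishing in the past there are smooth $\xi,q$ on $I\times\overline\Omega$, vanishing in the past, such that
\begin{equation}\label{out}
\begin{gathered}
\Box\xi+(\cof P)\nabla q+(\cof{}'(P)\nabla\xi)\nabla p=r_1,\\
\cof P:\nabla\xi+K^{-1}q=r_2,\qquad q|_\Gamma=0 .
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Subtracting from $\xi$ the function $L\,(\int_0^{y_1}r_2,0,0)^\top$, we may assume $r_2=0$. Then $q=-K\dv\chi$, and \eqref{out} is the problem $\mathbb L\xi=r_1$, $\mathbb B\xi=0$. We regularize its weak form:
\begin{equation}\label{reg}
(\mathcal P\chi,\psi)+\cB(\chi,\psi)+\delta^2(\nabla\chi,\nabla\psi)=(f,\psi),\qquad\mathcal P=L^\top\Box L,\quad f=L^\top r_1 .
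\end{equation}
For $0<\delta\le1$ the spatial form is coercive on $H^1$ by Theorem \ref{tG}. So \eqref{reg} has a smooth solution vanishing in the past, by the classical variational theory \cite{LM}, differentiation in time and elliptic regularity.

\emph{Conormal estimates.} Let $w=y_1(1-y_1)$ and $Z=(\partial_t,w\partial_1,\partial_2,\partial_3)$. On vectors we use the commuting operators $\cZ_i=Z_i$ for $i\ne1$ and
\[
\cZ_1\chi=w\partial_1\chi+w'\,(0,\chi^2,\chi^3)^\top .
\]
Then $\dv\cZ_1\chi=\partial_1(w\dv\chi)$, and $(\cZ_1\chi)^1=0$ on $\Gamma$.

Call a form \emph{regular} if it is the sum of an integral over $\Omega$, bilinear in $(\chi,\dv\chi,\delta\nabla\chi)$ and $(\psi,\dv\psi,\delta\nabla\psi)$, and of an integral of $\chi^1\psi^1$ over $\Gamma$, with coefficients smooth uniformly in $\delta$. If $\cB'$ is regular, so is $\partial_t\cB'$. By integration by parts, so is $\cB'(\cZ_i\chi,\psi)+\cB'(\chi,\cZ_i\psi)$ for $i=1,2,3$.

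Now differentiate \eqref{reg} in time and replace $\psi$ by $\cZ_i\psi$, repeatedly. We find that $\chi_\mu=\cZ^\mu\chi$ solves \eqref{reg} with right-hand side
\[
(h_\mu,\psi)+\sum_{|\nu|<|\mu|}\cB_{\mu\nu}(\chi_\nu,\psi),
\]
where the $\cB_{\mu\nu}$ are regular. The fields $X_j$ and $[Z_i,X_j]$ are tangent to $\Gamma$, and hence are smooth combinations of the $Z_i$. So $h_\mu$ is a smooth combination of $Z^\nu f$, $\chi_\nu$, $\partial_t\chi_\nu$ and $X_j\chi_\nu$ with $|\nu|\le|\mu|$. Lemma \ref{lE} with the norm $\en\cdot_\delta$ and Gronwall's lemma bound all $\en{\chi_\mu}_\delta$ uniformly in $\delta$.

Let $\mathcal H^i$ be the space of functions $u$ with $\partial_1^lZ^\mu u\in L^2(I\times\Omega)$ for $l\le i$ and all $\mu$. A weak limit as $\delta\to0$ solves \eqref{reg} with $\delta=0$, vanishes in the past, and satisfies $\chi,\dv\chi\in\mathcal H^0$. In particular it is smooth in the interior, where
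\begin{equation}\label{str}
\mathcal P\chi+\nabla\dot q+\beta\dv\chi+H\chi=f,\qquad\dot q=-K\dv\chi-\beta\cdot\chi .
\end{equation}

\emph{Normal derivatives.} Suppose $\chi,\dot q\in\mathcal H^i$. By \eqref{str}, $\partial_1\dot q$ and $\partial_1\chi^1=\dv\chi-\partial_b\chi^b$ lie in $\mathcal H^i$. Hence $\dot q,\chi^1\in\mathcal H^{i+1}$. Put $\chi'=(\chi^2,\chi^3)$ and $\mathbf u=(\chi',\partial_t\chi',X_1\chi',X_2\chi',X_3\chi')$. Express $\dv\chi$ through $\dot q$ and $\chi$, and invert the lower $2\times2$ block of $L^\top L$. The last two components of \eqref{str} then give
\[
\partial_t\mathbf u=\sum_jA_jX_j\mathbf u+A_0\mathbf u+\mathbf f,\qquad\mathbf f\in\mathcal H^{i+1},
\]
with constant symmetric matrices $A_1,A_2,A_3$ and smooth $A_0$.

The functions $\mathbf u_\mu=\partial_1^{i+1}Z^\mu\mathbf u$, $|\mu|\le k$, satisfy equations with the same principal part. The remaining terms are smooth combinations of the $\mathbf u_\nu$, $|\nu|\le k$, and of functions in $L^2$. Put $\omega=(w/(w+\delta))^{i+1}$. Then $\omega\mathbf u_\mu\in\mathcal H^0$, and $|X_j\omega|\le C\omega$ uniformly in $\delta$. The $L^2$ energy estimate for $\omega\mathbf u_\mu$ is therefore justified and uniform in $\delta$. Letting $\delta\to0$ gives $\chi'\in\mathcal H^{i+1}$.

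By induction $\chi$ is smooth up to $\Gamma$. The boundary condition follows from the weak form.
\end{proof}

\subsection{The boundary layer problem}

With coefficients evaluated at $y_1=0$, consider on $I\times\mathbb T^2\times\{Y>0\}$ the problem
\begin{equation}\label{lay}
\left\{
\begin{array}{l}
\partial_t^2U-\sum_j\widehat X_j^2U-G^{11}\partial_Y^2U+\mathcal CU+N\partial_Y\Pi=r_1,\\[3pt]
N\cdot\partial_YU=r_2,\\[3pt]
G^{11}\partial_YU-(\Pi+q)N=r_3\quad\text{at }Y=0 .
\end{array}\right.
\end{equation}
The unknowns are $U(t,y',Y)$, $\Pi(t,y',Y)$ and $q(t,y')$, and
\[
\mathcal CU=a\,(\partial_2U\times\partial_3\eta^0+\partial_2\eta^0\times\partial_3U)+Y(\partial_2a\,\partial_3\eta^0-\partial_3a\,\partial_2\eta^0)\times\partial_YU .
\]

\begin{proposition}\label{play}
Let $r_1,r_2,r_3$ be smooth and vanish in the past, and let $r_1,r_2$ vanish for large $Y$. Then \eqref{lay} has a smooth solution vanishing in the past, with $U$ and $\Pi$ vanishing for large $Y$.
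\end{proposition}

\begin{proof}
Write $U=u^1N+u^b\partial_b\eta^0$. The second equation determines $u^1$ by integration from $Y=\infty$. For tangential $U$ the second term of $\mathcal CU$ is normal, and
\[
\mathcal CU\cdot\partial_c\eta^0=-aN\cdot\partial_cU=a\,U\cdot\partial_cN
\]
contains no derivative of $U$. So the tangential parts of the first and third equations give, for $u=(u^2,u^3)$,
\begin{equation}\label{wave}
\partial_t^2u-\sum_j\widehat X_j^2u-G^{11}\partial_Y^2u+\mathsf C(u,\partial_tu,\widehat Xu)=f,\qquad\partial_Yu|_{Y=0}=f_0 .
\end{equation}
Here $\mathsf C$ is linear, with coefficients independent of $Y$, and $f,f_0$ are known.

Since $G^{11}>0$, \eqref{wave} and the choice $u|_{Y=0}=0$ determine a formal Taylor series in $Y$. By Borel's lemma we may thus assume that $f_0=0$ and that $f$ vanishes to infinite order at $Y=0$. Extend $f$ evenly. On $\mathbb T^2\times\mathbb R$, equation \eqref{wave} is a symmetric hyperbolic system for $(u,\partial_tu,\widehat Xu,\sqrt{G^{11}}\,\partial_Yu)$, with speed at most $C(1+|Y|)$ in the $Y$ direction. It has a smooth solution with compact support. The operator commutes with $Y\mapsto-Y$, so this solution is even, and $\partial_Yu|_{Y=0}=0$.

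The normal part of the first equation now gives $\Pi$ by integration from $Y=\infty$. The normal part of the third gives $q$.
\end{proof}

\section{Compatibility conditions and approximate solution}\label{s6}

The interior equation in \eqref{P} determines all the derivatives $\partial_t^j\eta|_{t=0}$ from the initial data.

\begin{definition}\label{dc}
Smooth initial data are \emph{compatible} if, with these derivatives, $\partial_t^j(S_\e e_1)|_{t=0}=0$ on $\Gamma$ for all $j\ge0$.
\end{definition}

In Example B, for instance, let $J_\e$ solve $\e^2J_\e=\mathsf p(J_\e)$. Then all data that coincide near $\Gamma$ with the state of rest $\eta=(J_\e y_1,y')$ are compatible.

We treat Theorems \ref{t1} and \ref{t2} together, using a starting function $\bar\eta\in\eta^0+\e^2\cI$, times $t_0\le t_1\le0$ and a cut-off function $\theta(t)$.
\begin{itemize}
\item For Theorem \ref{t1}, decrease $\tau$ so that \eqref{S} and \eqref{B} hold on $[-\tau,T]$. Take $\bar\eta=\eta^0$, $t_0=-\tau$ and $t_1=-\tau/2$. Let $\theta$ vanish in the past and equal $1$ on $[t_1,T]$.
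\item For Theorem \ref{t2}, take $t_0=t_1=0$ and $\theta=1$. By Borel's lemma there is a function $\tilde\eta$, smooth in $(t,y,\e^2)$, with the time derivatives at $t=0$ determined by the data. Put $\bar\eta=\tilde\eta-\tilde\eta|_{\e=0}+\eta^0$. It has the prescribed data and satisfies \eqref{P} to infinite order at $t=0$.
\end{itemize}

\begin{proposition}\label{papp}
Assume \eqref{S} and let $n\ge3$. There is a basic state $\hat\eta$ on $[t_1,T]$ such that, on this interval,
\begin{gather*}
\hat\eta\in\eta^0+\e U+\e^2\cT,\\
\partial_t^2\hat\eta-\dv S_\e(y,\nabla\hat\eta)\in\e^{n-1}\cT,\qquad S_\e(y,\nabla\hat\eta)e_1|_\Gamma\in\e^n\cI .
\end{gather*}
Here $U$ is as in Theorem \ref{t1}. In the setting of Theorem \ref{t2}, $\hat\eta-\bar\eta$ vanishes in the past.
\end{proposition}

\begin{proof}
We treat $p$ as an independent unknown. For an admissible pair consider the three expressions
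\[
\Box\eta-\e^2\dv(PG)+(\cof P)\nabla p,\qquad\det P-\mathsf v(p),\qquad(\e^2PGe_1-pN)|_\Gamma .
\]
Let $R_1,R_2,R_3$ be these expressions minus $(1-\theta)$ times their values at the starting pair $(\bar\eta,\mathsf p(\det\nabla\bar\eta))$. We construct admissible pairs with
\begin{equation}\label{Hk}
R_1\in\e^{k'}\cI+\e^{k+1}\cL,\qquad R_2\in\e^{k'}\cI+\e^k\cL,\qquad R_3\in\e^{k+2}\cI,
\end{equation}
where $k'=\max(k,2)$. The residuals and all corrections vanish in the past. The starting pair satisfies \eqref{Hk} for $k=0$. We pass from $k$ to $k+1$ in two steps.

\emph{Interior step, for $k\ge2$ only.} Add $\e^k(\xi,q)$ to $(\eta,p)$, where $\xi,q$ are smooth and $q|_\Gamma=0$. In \eqref{cof} the layer of $\partial_1\eta$ is multiplied by $\partial_bp$ or $\partial_bq$, so it gains a factor $\e$ by \eqref{van}. Hence $R_1$ changes by $\e^k$ times the first expression in \eqref{out}, modulo $\e^{k+1}\cT$. The residual $R_2$ changes by $\e^k$ times the second expression in \eqref{out}, modulo $\e^{k+1}\cI+\e^k\cL$. Since $q|_\Gamma=0$ and $p|_\Gamma\in\e^2\cI$, the change of $R_3$ lies in $\e^{k+2}\cI$. By Proposition \ref{pout} we can cancel the interior parts of order $\e^k$ of $R_1$ and $R_2$, while keeping \eqref{Hk}.

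\emph{Layer step.} Add $\e^{k+1}U_k(t,y',Y)$ to $\eta$ and $\e^{k+2}(\Pi+q)$ to $p$, where $q(t,y')$ is extended into $\Omega$ with a cut-off function. On the support of a layer,
\begin{gather*}
\partial_1p=a+O(\e),\qquad\partial_bp=\e Y\partial_ba+O(\e^2),\\
\partial_b\eta=\partial_b\eta^0|_{y_1=0}+O(\e).
\end{gather*}
The column $\partial_1\eta$ changes by $\e^k\partial_YU_k$, and the other columns by $\e^{k+1}\partial_bU_k$. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the left-hand sides of \eqref{lay} for $(U_k,\Pi,q)$. From \eqref{cof} and $\det P=\partial_1\eta\cdot N$, the changes of $R_1,R_2,R_3$ lie in
\[
\e^{k+1}\Lambda_1+\e^{k+2}\cT,\qquad\e^k\Lambda_2+\e^{k+1}\cL+\e^{k+2}\cI,\qquad\e^{k+2}\Lambda_3+\e^{k+3}\cI,
\]
respectively. This is true also for $k=0$, because \eqref{cof} and $\det P$ are affine in the first column of $P$. By Proposition \ref{play} we can cancel the leading layer parts of $R_1,R_2$ and the leading part of $R_3$. This gives \eqref{Hk} for $k+1$.

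For $k=0$ we have $r_1=r_2=0$, and $r_3$ equals $-\theta P^0Ge_1$ up to a normal vector, which only affects $q$. So $U=U_0$ is as claimed. Let $\hat\eta$ be the result at $k=n$. Then $\mathsf p(\det\nabla\hat\eta)-p\in\e^n\cT$. Replacing $p$ by $\mathsf p(\det\nabla\hat\eta)$ gives the stated residuals on $[t_1,T]$, where $\theta=1$. Since $n\ge3$, \eqref{bs} holds there.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{s7}

For fixed $\e$ we use the following special case of Koch's theorem \cite[Theorem 1.1]{K}. It is stated there for bounded domains, and the slab is diffeomorphic to such a domain.

\smallskip
\noindent\emph{Let $W(t,y,A)$ be smooth for $(t,y)\in[t_1,T]\times\overline\Omega$ and $|A|<\kappa$. Suppose that for every $t$ and every continuous field $A(y)$ with $|A|<\kappa$, the form $\int\partial_A^2W\,\nabla\phi:\nabla\phi$ satisfies G\aa rding's inequality on $H^1(\Omega)$. Let $f$ be smooth, and let $f$ and $\partial_AW(t,y,0)$ vanish in the past. Then the problem
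\[
\partial_t^2\xi-\dv\partial_AW(t,y,\nabla\xi)=f,\qquad\partial_AW(t,y,\nabla\xi)e_1|_\Gamma=0,
\]
with zero initial data, has a unique classical solution on a maximal interval. This solution is smooth. It exists on all of $[t_1,T]$ if, on that maximal interval, $|\nabla\xi|\le\kappa/2$ and the second space-time derivatives of $\xi$ are bounded.}

\subsection{The problem for the remainder}

Take $\hat\eta$ from Proposition \ref{papp}, with $n$ to be chosen, and let $P,\cA,L,\cK$ refer to it. Extending the boundary residual linearly in $y_1$, we write
\[
(\partial_t^2\hat\eta,\phi)+(S_\e(y,P),\nabla\phi)=(\mathsf r,\phi)+(\mathsf R,\nabla\phi),\qquad\mathsf r,\mathsf R\in\e^{n-1}\cT .
\]
For Theorem \ref{t2}, $\mathsf r$ and $\mathsf R$ vanish in the past. For Theorem \ref{t1}, we multiply them by a cut-off function that vanishes near $t_1$ and equals $1$ on $[0,T]$. We solve on $[t_1,T]$, with zero data,
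\begin{equation}\label{rem}
(\partial_t^2\xi,\phi)+(\cA\nabla\xi+\cN,\nabla\phi)=-(\mathsf r,\phi)-(\mathsf R,\nabla\phi)\qquad\text{for all }\phi\in H^1,
\end{equation}
where $\cN=S_\e(y,P+\nabla\xi)-S_\e(y,P)-\cA\nabla\xi$. Then $\eta^\e=\hat\eta+\xi$ solves \eqref{P} on $[0,T]$.

By Theorem \ref{tG},
\begin{equation}\label{co}
(\cA\nabla\phi,\nabla\phi)\ge c\e^2\|\nabla\phi\|^2-C\|\phi\|^2 .
\end{equation}
So Koch's theorem applies with $\kappa$ a small multiple of $\e^2$. Its solution $\xi$ vanishes in the past. Put
\[
\|u(t)\|_{(m)}=\sum_{j\le m}\|\partial_t^ju(t)\|_{H^{m-j}},\qquad\mathcal Y(t)=\sup_{t'\le t}\|\xi(t')\|_{(4)} .
\]
For $m\ge2$ the norm $\|\cdot\|_{(m)}$ is an algebra norm and controls $L^\infty$. Below, $M$ denotes exponents that are \emph{independent of $n$}, whereas $C$ may depend on $n$. We work on an interval where $\mathcal Y\le\e^3$.

\subsection{Estimate of time derivatives}

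Let $\cA'=\partial_PS_\e(y,P+\nabla\xi)-\cA$, which is symmetric. We have $\partial_t\cN=\cA'\nabla\partial_t\xi+\cN_1$, where $\cN_1$, like $\cN$, vanishes to second order in $\nabla\xi$. The algebra property and the chain rule give
\[
\|\cN\|_{(3)}+\|\cN_1\|_{(3)}\le C\e^{-M}\mathcal Y^2,\qquad\|\cA'\|_{(3)}\le C\e^{-M}\mathcal Y .
\]
The commutator $[\partial_t^3,\cA']\nabla\partial_t\xi$ consists of terms with two time derivatives distributed between $\partial_t\cA'$ and $\nabla\partial_t\xi$. Both factors are controlled in $\|\cdot\|_{(2)}$. Hence
\begin{equation}\label{N}
\|\cN\|_{(3)}+\|\partial_t^4\cN-\cA'\nabla\partial_t^4\xi\|\le C\e^{-M}\mathcal Y^2 .
\end{equation}
Also $|\cA'|+|\partial_t\cA'|\le C\e^3$ and $\|\nabla(L\psi)\|\le C\e^{-1}\en\psi_\e$. Therefore
\[
\widetilde\cK(\chi,\psi)=\cK(\chi,\psi)+\big(\cA'\nabla(L\chi),\nabla(L\psi)\big)
\]
satisfies the hypotheses of Lemma \ref{lE} uniformly in $\e$.

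In \eqref{rem} put $\xi=L\chi$ and $\phi=L\psi$, with $\psi$ independent of $t$, and differentiate $j\le3$ times in $t$. For $\chi_j=\partial_t^j\chi$ we obtain
\[
\big(\partial_t^2(L\chi_j),L\psi\big)+\widetilde\cK(\chi_j,\psi)=(h_j,\psi)+\langle\ell_j,\psi\rangle .
\]
Here $\|h_j\|\le C\sum_{i\le j+1}\|\chi_i\|$, and
\[
\begin{split}
\langle\ell_j,\psi\rangle={}&-\sum_{i<j}\binom ji(\partial_t^{j-i}\cK)(\chi_i,\psi)-\partial_t^j\big[(\mathsf r,L\psi)+(\mathsf R,\nabla(L\psi))\big]\\
&-\partial_t^j\big(\cN,\nabla(L\psi)\big)+\big(\cA'\nabla(L\chi_j),\nabla(L\psi)\big).
\end{split}
\]
In $\partial_t\ell_3$ the two terms containing $\chi_4$ cancel. So Lemma \ref{lform} and \eqref{N} give, for all $j\le3$,
\[
\en{\partial_t\ell_j}_*\le C\sum_{i\le j}\en{\chi_i}_\e+C\e^{-M}(\mathcal Y^2+\e^n).
\]
The constant in front of the sum is independent of $\e$. Lemma \ref{lE} and Gronwall's lemma therefore yield
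\begin{equation}\label{time}
\sum_{j\le4}\|\partial_t^j\xi\|+\sum_{j\le3}\|\partial_t^j\xi\|_{H^1}\le C\e^{-M}(\mathcal Y^2+\e^n).
\end{equation}

\subsection{Estimate of spatial derivatives and conclusion}

Suppose $u$ is smooth and $(\cA\nabla u,\nabla\phi)=(f,\phi)+(\mathsf F,\nabla\phi)$ for all $\phi\in H^1$. Then
\begin{equation}\label{ell}
\|u\|_{H^l}\le C\e^{-M}\big(\|f\|_{H^{l-2}}+\|\mathsf F\|_{H^{l-1}}+\|u\|\big),\qquad2\le l\le4 .
\end{equation}
This is the usual elliptic estimate, with its constants followed. Tangential derivatives are estimated by testing with tangential derivatives of $u$ and using \eqref{co}. Normal derivatives are obtained from the equation, since the coefficient of $\partial_1^2$ is $G_\e^{11}I+KN\otimes N\ge c\e^2I$. Each derivative of $\cA$ costs at most $\e^{-1}$.

For $j+l\le4$ apply \eqref{ell} to $u=\partial_t^j\xi$, with
\[
f=-\partial_t^{j+2}\xi-\partial_t^j\mathsf r,\qquad\mathsf F=-[\partial_t^j,\cA]\nabla\xi-\partial_t^j(\cN+\mathsf R).
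\]
We use induction on $l$ and, for fixed $l$, on $j$. Together with \eqref{N} and \eqref{time} this gives
\[
\mathcal Y\le C\e^{-M}(\mathcal Y^2+\e^n).
\]
We may assume that $M\ge2$ is an integer. Choose $n=2M+2$. Then $\mathcal Y\le\e^{M+1}$ implies $\mathcal Y\le C\e^{M+2}$. Since $\mathcal Y(t_1)=0$, by continuity $\mathcal Y\le\e^{M+1}\le\e^3$ on the maximal interval, for small $\e$.

This bounds the first and second derivatives of $\xi$ by $C\e^3$. By Koch's theorem the solution exists on $[t_1,T]$. Estimate \eqref{main} follows from Proposition \ref{papp}. In the setting of Theorem \ref{t2}, $\eta^\e$ has the prescribed data. Any other classical solution with these data coincides with it, by the uniqueness in Koch's theorem and a continuity argument. Theorems \ref{t1} and \ref{t2} are proved.\qed

\section{Ill-posedness for the failure of Biot's condition}\label{s8}

We prove Theorem \ref{t3}, taking $y_*$ on the face $y_1=0$. The passage from frozen to variable coefficients is an argument of Lax--Mizohata type; compare \cite{Kaj}.

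\subsection{A growing mode for frozen coefficients}

Consider $\eta^\e$ at $(t_*,y_*)$, and use Proposition \ref{pb} with $\Theta=G_\e$. It gives $\mathsf p(J)=\e^2G^{11}J/|N|^2>0$. Hence $J<1$, and $J\to1$ as $\e\to0$. Since $X_j^b\zeta_b=0$, we have $\mathfrak b(G_\e,g,\zeta)=\mathfrak b(G,g,\zeta)$. So for small $\e$ the direction $k$ corresponding to $\zeta$ has $0<r<r_*$. We fix such an $\e$.

Let $\cA_0$ be the frozen tensor. For $\zeta\in\mathbb R^2$ let $\mathsf A(\zeta)$ be the self-adjoint operator in $L^2(\mathbb R_+)^3$ defined by its form on the modes $e^{i\zeta\cdot y'}\Xi(y_1)$, with form domain $H^1$. Up to a change of variables this form is \eqref{mode}.

All solutions of $f''+(1+r)f'+rf=0$ decay at infinity. By \eqref{id}, one of them makes \eqref{mode} negative, with $(f_1,f_2,f_3)=(f,-f',0)$. On the other hand, \eqref{mode} is positive definite on the hyperplane $f_1(0)=0$. So for the given vector, which we now call $\zeta_0$, the negative spectrum of $\mathsf A(\zeta_0)$ is one simple eigenvalue $-\gamma_0^2$.

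The forms depend polynomially on $\zeta$. Hence, for $|\zeta-\zeta_0|\le\delta$ with $\delta$ small, the bottom of the spectrum is a simple eigenvalue $-\gamma(\zeta)^2$, smooth in $\zeta$. Its eigenfunction $\Xi(\zeta,\cdot)$ is smooth in $\zeta$ and decays exponentially. Indeed, it solves an ordinary differential system with constant coefficients, which has no purely imaginary exponents because $\mathfrak n$ vanishes on plane waves and $B>0$.

\subsection{Proof of Theorem \ref{t3}}

Fix $s$ and put $\varkappa=(s+5)/\gamma_0$. For small $\delta$ there are numbers $\gamma_\pm$ with
\[
\gamma_-<\gamma(\zeta)<\gamma_+\ \text{ for }|\zeta-\zeta_0|\le\delta,\qquad\varkappa\gamma_->s+4,\qquad\varkappa(\gamma_+-\gamma_-)<1 .
\]
We use the variables $(t',z)=\lambda(t-t_*,y-y_*)$. Let $\mathcal S$ be the class of functions $u$ on $\mathbb R\times\mathbb R_+^3$ such that $u=0$ for $t'\le0$, $e^{-\gamma_+t'}u$ is a Schwartz function, and the Fourier transform of $u$ in $z'$ is supported in $|\zeta-\zeta_0|\le\delta$. This class is stable under derivatives and under multiplication by polynomials.

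The frozen problem $\mathbb L_0u=f$, $\mathbb B_0u=f_0$ is solvable in $\mathcal S$ when $f\in\mathcal S$ and $f_0$ is the trace of an element of $\mathcal S$. To see this, first remove $f_0$ by subtracting $z_1e^{-z_1}\mathsf Mf_0$, where $\mathsf M$ is the inverse of the coefficient of $\partial_1$ in $\mathbb B_0$. Then take the Fourier--Laplace transform. For $\operatorname{Re}\mu\ge\gamma_+$ the resolvent $(\mu^2+\mathsf A(\zeta))^{-1}$ is holomorphic in $\mu$ and uniformly bounded on $L^2$, by the spectral theorem. Differentiate the weak form in $(\mu,\zeta)$, multiply by powers of $z_1$, and use the equation for the $z_1$-derivatives. This bounds all Schwartz seminorms, with polynomial losses in $|\mu|$. Causality follows from the Paley--Wiener theorem.

Take a nonzero $\varphi\in C_c^\infty(\{|\zeta-\zeta_0|<\delta\})$, and a smooth $\vartheta$ equal to $0$ for $t'\le0$ and to $1$ for $t'\ge1$. Put
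\[
u_0=\vartheta(t')\int e^{\gamma(\zeta)t'+i\zeta\cdot z'}\varphi(\zeta)\,\Xi(\zeta,z_1)\,d\zeta\in\mathcal S .
\]
Then $\mathbb B_0u_0=0$, $\mathbb L_0u_0$ is supported in $0\le t'\le1$, and $\|u_0(t')\|_{L^2}\ge ce^{\gamma_-t'}$ for $t'\ge1$.

Taylor's formula for $\cA$ gives $\lambda^{-2}\mathbb L\sim\sum\lambda^{-i}\mathbb L_i$ and $\lambda^{-1}\mathbb B\sim\sum\lambda^{-i}\mathbb B_i$, where $\mathbb L_i,\mathbb B_i$ have polynomial coefficients. Fix an integer $m\ge\varkappa\gamma_+$, and define $u_j\in\mathcal S$ for $1\le j\le m$ by
\[
\mathbb L_0u_j=-\sum_{i=1}^j\mathbb L_iu_{j-i},\qquad\mathbb B_0u_j=-\sum_{i=1}^j\mathbb B_iu_{j-i}.
\]
Let $\xi=\omega(y)\sum_{j\le m}\lambda^{-j}u_j$, where $\omega$ is a fixed cut-off function equal to $1$ near $y_*$, and let $t_\lambda=t_*+\varkappa\lambda^{-1}\log\lambda$.

On $[t_*,t_\lambda]$ we have $e^{\gamma_+t'}\le\lambda^m$. So the Taylor remainders and the cut-off errors are bounded in the scaled variables, together with their derivatives. Hence
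\begin{gather*}
\|\mathbb L\xi\|_{C^s}+\|\mathbb B\xi\|_{C^s}\le C\lambda^{s+2},\\
\|\xi(t_\lambda)\|\ge\lambda^{-3/2}\big(c\lambda^{\varkappa\gamma_-}-C\lambda^{\varkappa\gamma_+-1}\big)\ge c'\lambda^{s+5/2}
\end{gather*}
for large $\lambda$. The real or the imaginary part of $\xi/(C\lambda^{s+2})$ is the required function $\xi_\lambda$.\qed

\section{Open problems}\label{s9}

Theorems \ref{t1}--\ref{t3} leave open the case of equality in \eqref{B}. Theorem \ref{t3} concerns the linearized problem. It does not exclude that, beyond the threshold, the surface wrinkles or creases and the motions still converge in a weaker topology. It would be interesting to describe the nonlinear dynamics there.

We have assumed that a smooth limit solution is given, and in Theorem \ref{t2} that the data are smooth in $\e^2$ and compatible to all orders. We have not treated data that carry acoustic waves on the scale of the layer, nor data of low regularity.

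Finally, the layer problem \eqref{lay} is linear because the material is neo-Hookean. For a general stored energy its leading order is a quasilinear wave system in $Y$. The formation of shocks in this system may be a second obstruction to the limit.

\end{document}
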